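\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tame}{\mathsf{T}}

\title{A short proof of the bound for corners with polynomial side length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P\in\Z[z]$ have a simple integer root. Kravitz, Kuca and Leng proved that a subset of $[N]^2$ with no configuration $(x,y)$, $(x+P(z),y)$, $(x,y+P(z))$, $P(z)\neq0$, has density $O_P((\log\log\log N)^{-c})$ for an absolute constant $c>0$. We give a short proof of their theorem. We order the Cauchy--Schwarz steps so that the count of polynomial corners is controlled by a box norm with only one vertical difference. This removes the need for degree-lowering, for the circle method, and for multidimensional concatenation.
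\end{abstract}

\maketitle

\section{Introduction}

The Polynomial Szemer\'edi Theorem of Bergelson and Leibman \cite{BL} finds polynomial patterns in dense subsets of $\Z^D$, but its proof gives no bound on the density required. For $D\geq2$, reasonable bounds are known for few patterns. The basic linear example is the \emph{corner} $(x,y)$, $(x+n,y)$, $(x,y+n)$ of \emph{side} $n$, which was treated by Shkredov \cite{Sh}. Kravitz, Kuca and Leng extended his result to polynomial sides.

\begin{theorem}[{\cite[Theorem 1.1]{KKL}}]\label{T: main}
There is an absolute constant $c>0$ with the following property. Suppose that $P\in\Z[z]$ has an integer root of multiplicity $1$, and that $A\subseteq[N]^2$ contains no triple $(x,y)$, $(x+P(z),y)$, $(x,y+P(z))$ with $z\in\Z$ and $P(z)\neq0$. Then
$$|A|\ll_P\frac{N^2}{(\log\log\log N)^c}.$$
\end{theorem}

The proof in \cite{KKL} starts from the PET and concatenation theorem of a companion paper \cite{KKL2}. That theorem controls the count of polynomial corners by a box norm with many horizontal and many vertical differences. Most of \cite{KKL} is a degree-lowering argument that removes these differences one at a time, using nilsequences and the circle method at each stage.

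We give a proof that uses no result of \cite{KKL} or \cite{KKL2}. Its main new ingredient is the following elementary estimate, in which there is just one vertical difference from the outset. We write $\Delta_hf(x):=f(x)f(x+h)$.

\begin{theorem}[Control with one vertical difference]\label{T: control}
For each $d\geq1$ there are integers $s,C_d\geq2$ such that the following holds. Let $Q\in\Z[z]$ have degree $d$ and leading coefficient $a>0$, let $0<\delta\leq1/10$, let $M\geq\delta^{-C_d}$ be an integer, and put $X:=\Z/3aM^d\Z$. If $f_0,f_1,f_2:X^2\to[-1,1]$ satisfy
$$\Bigl|\E_{x,y\in X}\E_{z\in[M]}f_0(x,y)f_1(x+Q(z),y)f_2(x,y+Q(z))\Bigr|\geq\delta,$$
then
$$\E_{x,y\in X}\E_{h_0,\dots,h_s\in aX}\Delta_{(0,h_0)}\Delta_{(h_1,0)}\cdots\Delta_{(h_s,0)}f_0(x,y)\geq\delta^{C_d}.$$
\end{theorem}

Besides routine facts about nilmanifolds, we quote three theorems: Shkredov's bound, the inverse theorem for the Gowers norms of Leng, Sah and Sawhney \cite{LSS}, and Leng's equidistribution theorem \cite{Leng}. All three are also inputs to \cite{KKL}.

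Let us place the argument among earlier work. The plan of transferring a linear theorem to a $W$-tricked polynomial is due to Peluse, Sah and Sawhney \cite{PSS}, and it is also the plan of \cite{KKL}. Altman and Sawhney \cite{AS} carried out such a transference for one-dimensional progressions of any length. They replace the functions by nilsequences one at a time and then compare polynomial and linear orbits. Once we have reached a one-dimensional problem we follow their scheme, with a step-reduction of the kind used in \cite{KKL, AS}. Our Cauchy--Schwarz induction is a form of Bergelson's PET \cite{Ber}. Concatenation originates with Tao and Ziegler \cite{TZ} and was made quantitative by Peluse and Prendiville \cite{PP}. We need only a one-direction case, which we prove by the doubling argument of \cite{Kuca, KKL2}.

Since \cite{KKL} appeared, Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS} have greatly improved Shkredov's bound; we do not need their result. Wijaya \cite{Wij} has studied polynomial corners over finite fields. Shao and Wijaya \cite{SW} have treated the sides $z^k$, taking as input the inverse theorem \cite[Theorem 1.2]{KKL}. Our argument bypasses that inverse theorem and does not reprove it.

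\section{Proof strategy}

A $W$-trick replaces $P$ by a polynomial $Q$ that permutes the residues modulo any integer without large prime factors. Write $\Lambda(n)$ for the density of corners of side $n$ in our set. We show that $\E_z\Lambda(Q(z)+m)$ hardly changes as $m$ runs from $0$ to the largest gap between consecutive values of $Q$. If there are no polynomial corners, this average vanishes at $m=0$. Summing over $m$ then shows that there are few corners of any side, contrary to Shkredov's theorem. Because we compare $Q$ with its own translates, a single norm estimate covers both sides of the comparison.

Suppose that the averages at $0$ and at $m$ differ. Then $\Lambda$ correlates with the signed measure $\mu$ given by the difference of the distributions of $Q(z)$ and $Q(z)+m$. Theorem \ref{T: control} lets us replace the first function in the count by a product $g(x)D_y(x)$, where each $D_y$ is a dual function of one variable (we ignore residue classes in this sketch). The factor $g(x)$ comes from the single vertical difference. It can be absorbed into the function at $(x,y+n)$, and fixing $x+y+n$ then leaves a one-dimensional problem. From there we find that $\mu$ correlates with a nilsequence. Leng's theorem lowers the step of this nilsequence until it is constant, and a direct count gives a contradiction.

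To prove Theorem \ref{T: control}, we first apply Weyl differencing to the vertical pair of points and carry the third function along. After $d$ steps the pair has become one vertical derivative of $f_0$. All copies of the third function still move horizontally to leading order, so eliminating them creates only horizontal differences.

\subsection{Organization of the paper}
Section \ref{S: prelim} fixes notation and states the comparison result. Section \ref{S: control} proves Theorem \ref{T: control}. Sections \ref{S: reduction} and \ref{S: nil} prove the comparison result, and Section \ref{S: finish} deduces Theorem \ref{T: main}. The appendices contain the quoted results on nilsequences, a lemma on polynomials, and supersaturation for corners.

\section{Definitions and preliminaries}\label{S: prelim}

\subsection{Basic notation}
For real $x>0$, let $[x]$ be the set of integers $0\leq n<x$. We call a function \emph{$1$-bounded} if it takes values in $[-1,1]$. We always take $0<\delta\leq1/10$, so that constants can be absorbed into powers of $\delta$. If $f$ is $1$-bounded and $|\E fF|\geq\delta$, then $\E F^2\geq\delta^2$. Thus, in a large expression that is linear in $f$, we may replace $f$ by the function $F$ against which it is tested. Following Manners \cite{Man}, we call this \emph{stashing}.

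\subsection{$W$-trick notation}\label{S: W}
For linear $P$, Theorem \ref{T: main} follows from Shkredov's theorem on passing to a residue class. So, after translating $z$ and if necessary reflecting $A$ and negating $P$, we may assume that
$$P(z)=\beta_1z+\dots+\beta_dz^d,\qquad d\geq2,\quad\beta:=|\beta_1|>0,\quad\beta_d>0.$$
Let $C$ be a large integer depending only on $P$. Implied constants may depend on $P$, but in Sections \ref{S: prelim}--\ref{S: nil} they do not depend on $C$. Put $w:=\exp(\log(1/\delta)^C)$, let $W$ be the product of the primes up to $w$, and define
$$Q(z):=\frac{P(\beta W(z+1))}{\beta^2W}=\sum_{i=1}^d\beta_i\beta^{i-2}W^{i-1}(z+1)^i.$$
Let $a$ be the leading coefficient of $Q$, so that $w\leq W\leq a$, and set
$$M:=a^C,\qquad L:=aM^d,\qquad X:=\Z/3L\Z,\qquad m_0:=Q(M)-Q(M-1).$$
An integer is \emph{$w$-smooth} if it has no prime factor above $w$. For large $C$ we have:
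\begin{itemize}
\item[(Q1)] The coefficients of $Q$ are positive integers of size $O(a)$. Hence $L\leq Q(M)\leq2L$ and $m_0\ll L/M$.
\item[(Q2)] The integer $a$ is $w$-smooth, and $Q(z)\equiv\pm(z+1)\pmod W$ coefficientwise. Hence $Q(z)-Q(z')$ is $z-z'$ times an integer coprime to $W$, and $Q$ permutes the residues modulo every $w$-smooth $q$.
\end{itemize}
Given an integer $0\leq m\leq m_0$, define
$$\mu(n):=\tfrac12\E_{z\in[M]}\bigl(1_{n=Q(z)}-1_{n=Q(z)+m}\bigr),\qquad\mu_{q,r}(n):=q\,\mu(qn+r).$$
Then $\mu$ is supported on $[0,2L]$. By (Q2), if $q\leq M$ is $w$-smooth then $\sum_n|\mu_{q,r}(n)|\leq2$, and this sum is at most $1$ if $q\mid M$.

\begin{proposition}[Comparison]\label{P: comparison}
Let $C$ be sufficiently large in terms of $P$. For $1$-bounded functions $f_0,f_1,f_2$ on $X^2$, put $\Lambda(n):=\E_{x,y\in X}f_0(x,y)f_1(x+n,y)f_2(x,y+n)$. Then $|\sum_n\mu(n)\Lambda(n)|<\delta$ for every $0\leq m\leq m_0$.
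\end{proposition}

A quantity is \emph{tame} if it is at most $\exp(\log(1/\delta)^{O(1)})$. We write $\tame$ for a bound of this form, which may change from one occurrence to the next. Only $O(1)$ such bounds arise and none depends on $C$. Choosing $C$ last, we may assume that they are all less than $w$.

\subsection{The van der Corput inequality}
Let $V$ be a finite abelian group, let the $g_j$ be $1$-bounded functions on $V$, and let the $S_j$ be polynomials with coefficients in $V$. Consider
$$\mathcal A:=\E_{x\in V}\E_{z\in[M]}\prod_jg_j(x+S_j(z)).$$
We call $S_j$ the \emph{position} of the factor $g_j$. Choose a polynomial $R$, the \emph{pivot}, and a set $J$ of indices $j$ for which $S_j-R$ is constant. With $\partial_hS(z):=S(z+h)-S(z)$, put
$$\mathcal A_h:=\E_{x\in V}\E_{z\in[M]}\prod_{j\notin J}g_j\bigl(x+S_j(z)\bigr)\,g_j\bigl(x+S_j(z)+\partial_h(S_j-R)(z)\bigr).$$
For all positive integers $t,K,M$ we have
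\begin{equation}\label{E: vdC}
\mathcal A^2\leq\E_{\lambda,\lambda'\in[K]}\mathcal A_{(\lambda-\lambda')t}+6tK/M.
\end{equation}
Indeed, let $\Phi(x,z):=\prod_{j\notin J}g_j(x+S_j(z)-R(z))$, so that $\mathcal A_h=\E_{x,z}\Phi(x,z)\Phi(x,z+h)$ and
$$|\mathcal A|\leq\E_x\Bigl|\E_z\Phi(x,z)\Bigr|\leq\E_{x,z}\Bigl|\E_{\lambda\in[K]}\Phi(x,z+\lambda t)\Bigr|+2tK/M.$$
Now apply the Cauchy--Schwarz inequality and shift $z$ by $-\lambda't$.

\subsection{Box norms and dual functions}
For a $1$-bounded function $f$ on $V$ and probability measures $\sigma_1,\dots,\sigma_s$ on $V$, define
$$B(f;\sigma_1,\dots,\sigma_s):=\E_{x\in V}\E_{h_i,h_i'\sim\sigma_i}\Delta_{h_1-h_1'}\cdots\Delta_{h_s-h_s'}f(x),$$
with all variables independent. This is the $2^s$-th power of a box norm. It is unchanged if the $\sigma_i$ are permuted or reflected. We write $\sigma^s$ for a list of $s$ copies of $\sigma$, and $v\cdot[\ell]$ for the distribution of $nv$ with $n$ uniform in $[\ell]$. Subgroups carry their uniform measures, and $\|f\|_{U^s(V)}^{2^s}:=B(f;V^s)$. For a nonempty list $\tau$ of measures,
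$$B(f;\sigma)=\E_x\Bigl(\E_{h\sim\sigma}f(x+h)\Bigr)^2,\qquad B(f;\sigma,\tau)=\E_{h,h'\sim\sigma}B(\Delta_{h-h'}f;\tau).$$
Hence $0\leq B\leq1$, and we obtain the first two properties below. The third follows from $s$ applications of the Cauchy--Schwarz inequality, doubling $u_1,\dots,u_s$ in turn.
\begin{itemize}
\item[(B1)] If $\sigma\leq K\sigma'$ pointwise, then $B(f;\sigma,\tau)\leq K^2B(f;\sigma',\tau)$.
\item[(B2)] $B(f;\tau)^2\leq B(f;\sigma,\tau)$.
\item[(B3)] If each $g_i(x,u_1,\dots,u_s)$ is $1$-bounded and does not depend on $u_i$, then
$$\Bigl|\E_x\E_{u_i\sim\sigma_i}f(x+u_1+\dots+u_s)\prod_{i=1}^sg_i\Bigr|^{2^s}\leq B(f;\sigma_1,\dots,\sigma_s).$$
\end{itemize}

A \emph{dual function} of order $s$ along a subgroup $H\leq V$ is a function
\begin{equation}\label{E: dual}
D(n)=\E_{k\in H^s}\prod_{\omega\in\{0,1\}^s\setminus\{0\}}b_\omega(n+\omega\cdot k)
\end{equation}
with $1$-bounded $b_\omega$. Thus $B(f;H^s)=\E fD$ for such a $D$. This class is closed under translation, reflection, and multiplication by constants in $[-1,1]$. A product of dual functions of orders $s,s'$ along $H$ is one of order $s+s'$: take the unused $b_\omega$ equal to $1$. If $H'\leq H$, then splitting $H^s$ into cosets of $(H')^s$ writes $D$ as an average of dual functions along $H'$.

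\section{Box norm control}\label{S: control}

In this section $M$ and $d$ are arbitrary positive integers and all functions are $1$-bounded. Implied constants depend only on the integers $d,k,s$ in the statements. An integer is \emph{large} if it exceeds a sufficiently high power of $1/\delta$, with exponent depending only on these.

\subsection{Concatenation along one direction}

\begin{lemma}\label{L: concatenation}
Let $v\in V$, let $s\geq0$, and let $\tau$ be a nonempty list of measures. Let $T\leq\ell$ be large integers, let $\mathcal T$ be the set of primes in $(T/4,T/2]$, and put $\sigma_t:=tv\cdot[\ell]$. If $\E_{t\in\mathcal T}B(f;\sigma_t^s,\tau)\geq\delta$, then
$$B\bigl(f;(v\cdot[T\ell])^{2^s-1},\tau\bigr)\geq\delta^{O(1)}.$$
\end{lemma}

\begin{proof}
We induct on $s$, the case $s=0$ being trivial. Let $F$ be the random function obtained by differencing $f$ along $\tau$, so that $B(f;\sigma_t^s,\tau)=\E_F\E_xF(x)D_t(x)$. Here
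$$D_t(x):=\E_h\prod_{\omega\neq0}F(x+\omega\cdot h),$$
and each of $h_1,\dots,h_s$ is a difference of two samples from $\sigma_t$. The Cauchy--Schwarz inequality gives $\E_{F,t,t',x}D_t(x)D_{t'}(x)\geq\delta^2$. Write $h'$ for the variables in $D_{t'}$, and note that $h_1-h_1'$ is a difference of two independent samples from $\sigma_t*\sigma_{t'}$. We claim that
\begin{equation}\label{E: doubled}
\E_{t,t'}B(f;\sigma_t*\sigma_{t'},\sigma_t^{s-1},\sigma_{t'}^{s-1},\tau)\geq\delta^{O(1)}.
\end{equation}
For $s=1$ this is what we have just proved. For $s\geq2$, let $\eps:=\delta^2/(8s)$ and take $u_i\sim tv\cdot[\eps\ell]$ and $u_i'\sim t'v\cdot[\eps\ell]$ for $2\leq i\leq s$. The substitution
$$x\mapsto x+\sum_{i\geq2}(u_i+u_i'),\qquad h_i\mapsto h_i-u_i,\qquad h_i'\mapsto h_i'-u_i'\qquad(i\geq2)$$
changes the average by at most $4s\eps=\delta^2/2$. Afterwards every factor, apart from the two coming from $F(x+h_1)F(x+h_1')$, is independent of at least one new variable. Apply (B3) to this product of two factors, with $F,t,t',h,h'$ fixed. Averaging by Jensen's inequality and using (B1) to replace $\eps\ell$ by $\ell$ gives \eqref{E: doubled}.

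The terms $t=t'$ are negligible because $T$ is large. If $t\neq t'$, the numbers $tn+t'n'$ with $n,n'\in[\ell]$ lie in $[T\ell]$, and each has at most $\ell/t'+1\leq5\ell/T$ representations. Hence $\sigma_t*\sigma_{t'}\leq5(v\cdot[T\ell])$, and by (B1) we may replace $\sigma_t*\sigma_{t'}$ by $v\cdot[T\ell]$ in \eqref{E: doubled}. For a proportion $\delta^{O(1)}$ of the $t'$, the average over $t$ is then at least $\delta^{O(1)}$. Apply the induction hypothesis in $t$ for each of these $t'$, and then apply it in $t'$. This produces $1+2(2^{s-1}-1)=2^s-1$ copies of $v\cdot[T\ell]$.
\end{proof}

\subsection{Patterns with parallel leading coefficients}
The homomorphism in the next proposition will be needed in Section \ref{S: reduction}.

\begin{proposition}\label{P: parallel}
For $d,k\geq1$ there is an integer $s\geq2$ such that the following holds. Let $\pi:V\to V'$ be a surjective homomorphism of finite abelian groups, and let $v\in V'$. Let $S_1,\dots,S_k$ be polynomials of degree at most $d$ with coefficients in $V$. Suppose that $\pi$ maps the $z^d$-coefficient of $S_j$ to $c_jv$, for integers $c_j$ with $0<|c_j|\leq1/\delta$. If $M$ is large and
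$$\Bigl|\E_{x\in V}\E_{z\in[M]}f(\pi x)\prod_{j=1}^kg_j(x+S_j(z))\Bigr|\geq\delta,$$
then $B(f;(v\cdot[M^d])^s)\geq\delta^{O(1)}$.
\end{proposition}

\begin{proof}
We may increase $k$ at will by adding factors equal to $1$; in particular we assume $k\geq2$. We induct on $d$. For $d=1$, write $S_j(z)=S_j(0)+zv_j$ and put $\eps:=\delta/(4k)$. Substitute $z\mapsto z+\sum_in_i$ and $x\mapsto x-\sum_in_iv_i$, with $n_1,\dots,n_k\in[\eps M]$. This changes the average by at most $\delta/2$, and the factor $g_j$ becomes independent of $n_j$. By (B3),
$$B(f;c_1v\cdot[\eps M],\dots,c_kv\cdot[\eps M])\geq\delta^{O(1)}.$$
Since $|c_j|v\cdot[\eps M]\leq\eps^{-1}(v\cdot[M])$, the result follows from (B1).

Now let $d\geq2$. Put $T:=\lfloor\delta^{C'}M\rfloor$ for a sufficiently large $C'=C'(d,k)$, and fix $1\leq t\leq T$.

\smallskip
\textbf{Step 1: Moves.}
A \emph{move} applies \eqref{E: vdC}, with the position of a copy of some $g_j$ as pivot and with $J$ consisting of copies of $g_1,\dots,g_k$, and then passes from $\mathcal A$ to one average $\mathcal A_{\lambda t}$. The factors in $J$ disappear. Every other factor stays at its position $S$ and acquires a new copy at $S+\partial_{\lambda t}(S-R)$.

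We will make $O(1)$ moves, each with a suitable $K=\delta^{-O(1)}$. The error in \eqref{E: vdC} is negligible by the choice of $C'$, and each value of $\lambda-\lambda'$ has probability at most $1/K$. So at each move we can keep the average at least $\delta^{O(1)}$, with $|\lambda|<K$ and with $\lambda$ outside any prescribed set of $O(1)$ integers. This lets us maintain two properties.
\begin{itemize}
\item The position of each copy of $g_j$ has the same $z^d$-coefficient as $S_j$.
\item The original factor $f\circ\pi$ is at position $0$. Each other copy has a position of degree at most $d-1$, whose $z^{d-1}$-coefficient is mapped by $\pi$ to $c\,tv$ for an integer $c$ with $0<|c|\leq\delta^{-O(1)}$.
\end{itemize}
The first holds because $\partial_h$ lowers degrees. For the second, assign $c=0$ to the original. If the pivot belongs to a copy of $g_j$, then a copy of $f\circ\pi$ with integer $c$ produces one with integer $c-d\lambda c_j$. We exclude the values of $\lambda$ that make one of these zero.

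\smallskip
\textbf{Step 2: Removing the $g_j$.}
Let $\mathcal C$ be a collection of copies of the $g_j$ whose positions differ pairwise by polynomials of degree at most $e$. When a member of $\mathcal C$ is copied, add the copy to $\mathcal C$. We claim that $\mathcal C$ can be emptied by moves with pivots from $\mathcal C$, their number being bounded in terms of $e$ and the initial size of $\mathcal C$.

For $e=0$, one move with $J=\mathcal C$ suffices. For $e\geq1$, divide $\mathcal C$ into classes according to the coefficient of $z^e$. If $S$ and $R$ are positions from $\mathcal C$, then $\deg\partial_h(S-R)<e$. So each new copy joins the class of its parent, and an empty class stays empty. Within a class, positions differ by polynomials of degree at most $e-1$. By induction on $e$ we can empty the classes one after another; their sizes stay bounded since a move at most doubles them. This proves the claim. Taking $e=d$, we remove all copies of all the $g_j$ in $O(1)$ moves.

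\smallskip
\textbf{Step 3: Concatenating.}
Only copies of $f\circ\pi$ remain. By Step 1, the induction hypothesis applies with $d-1$, $tv$ and $\delta^{O(1)}$ in place of $d$, $v$ and $\delta$. Together with (B2), it gives
$$B\bigl(f;(tv\cdot[M^{d-1}])^{s'},v\cdot[M^d]\bigr)\geq\delta^{O(1)}$$
for every $1\leq t\leq T$, where $s'$ depends only on $d,k$. Apply Lemma \ref{L: concatenation} with $\ell=M^{d-1}$, and use (B1) to replace $TM^{d-1}$ by $M^d$.
\end{proof}

\subsection{A single difference in a second direction}

\begin{proposition}\label{P: one difference}
For $1\leq e\leq d$ and $k\geq1$ there is an integer $s\geq2$ such that the following holds. Let $u,v\in V$. Let $R$ have degree at most $e$ and $z^e$-coefficient $u$, and let $S_1,\dots,S_k$ have degree at most $d$ and $z^d$-coefficient $v$. If $M$ is large and
$$\Bigl|\E_{x\in V}\E_{z\in[M]}f(x)g(x+R(z))\prod_{j=1}^kg_j(x+S_j(z))\Bigr|\geq\delta,$$
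then $B(f;u\cdot[M^e],(v\cdot[M^d])^s)\geq\delta^{O(1)}$.
\end{proposition}

\begin{proof}
We induct on $e$, for all $k$ at once. Use \eqref{E: vdC} with pivot $R$ to remove the factor $g$. The average $\mathcal A_h$ contains $f(x)f(x-\partial_hR(z))$ and $2k$ further factors, whose positions all still have $z^d$-coefficient $v$.

If $e=1$, the two copies of $f$ form $\Delta_{-hu}f(x)$. Take $t=1$ and $K=\lfloor\delta^2M/12\rfloor$. Then $\mathcal A_{\lambda-\lambda'}\geq\delta^2/4$ for a proportion at least $\delta^2/4$ of the pairs $\lambda,\lambda'\in[K]$. For each such pair, apply Proposition \ref{P: parallel} to $\Delta_{(\lambda'-\lambda)u}f$, with $\pi$ the identity. Averaging gives $B(f;u\cdot[K],(v\cdot[M^d])^s)\geq\delta^{O(1)}$, and (B1) replaces $K$ by $M$.

If $e\geq2$, take $K=\lceil4/\delta^2\rceil$ and $T=\lfloor\delta^2M/(12eK)\rfloor$. For every $1\leq t\leq T$ there is a $\lambda$ with $0<|\lambda|<K$ and $\mathcal A_{\lambda t}\geq\delta^2/4$. The polynomial $-\partial_{\lambda t}R$ has degree at most $e-1$ and $z^{e-1}$-coefficient $-e\lambda tu$. The induction hypothesis and (B1) therefore give
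$$B\bigl(f;tu\cdot[eKM^{e-1}],(v\cdot[M^d])^s\bigr)\geq\delta^{O(1)}.$$
The case $s=1$ of Lemma \ref{L: concatenation} replaces the first measure by a \emph{single} copy of $u\cdot[TeKM^{e-1}]$, and (B1) replaces this by $u\cdot[M^e]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: control}]
Apply Proposition \ref{P: one difference} with $V=X^2$, $e=d$, $k=1$, $R=(0,Q)$ and $S_1=(Q,0)$. The measure $a\cdot[M^d]$ is at most $3$ times the uniform measure on $aX$, so (B1) gives the result.
\end{proof}

\section{Reducing Proposition \ref{P: comparison} to a nilsequence problem}\label{S: reduction}

We return to the notation of Section \ref{S: W}, and put
$$q_0:=a^{d+1},\qquad H:=aX,\qquad H':=q_0X,\qquad K:=|H'|=3(M/a)^d,\qquad Y:=\Z/K\Z.$$

\begin{proposition}\label{P: dual}
If $|\sum_n\mu(n)\Lambda(n)|\geq\delta$, then there are $r\in[q_0]$ and a dual function $D$ on $Y$, of order $O(1)$ along $Y$, such that $\sum_n\mu_{q_0,r}(n)D(n)\geq\delta^{O(1)}$.
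\end{proposition}

\begin{proof}
\textbf{Step 1: Passing to one dimension.}
Stashing replaces $f_0$ by the $1$-bounded function
$$F(x,y):=\sum_n\mu(n)f_1(x+n,y)f_2(x,y+n).$$
Theorem \ref{T: control} then applies to $F$, with $\delta^2$ in place of $\delta$, for one of the polynomials $Q$ and $Q+m$. Its conclusion reads
$$\E_{x,y}\E_{y'\in y+H}F(x,y)F(x,y')D_{y,y'}(x)\geq\delta^{O(1)},$$
where each $D_{y,y'}$ is a dual function of order $s=O(1)$ along $H$. In each coset of $H$, fix the value of $y'$ that contributes most. We obtain dual functions $D_y$ and a $1$-bounded function $g(x,y)$, depending only on $x$ and $y\bmod a$, such that
$$\sum_n\mu(n)\E_{x,y}g(x,y)D_y(x)f_1(x+n,y)f_2(x,y+n)\geq\delta^{O(1)}.$$
For some $\rho\in[a]$, the same bound holds with $\nu:=a\mu1_{\rho+a\Z}$ in place of $\mu$. On the support of $\nu$ we have $g(x,y)=g(x,y+n-\rho)$. Substitute $x=x_0-y-n$ and fix the best $x_0\in X$. This gives
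\begin{equation}\label{E: one-dim}
\sum_n\nu(n)\E_yE_y(n)b(y+n)\geq\delta^{O(1)},
\end{equation}
where $b(y):=g(x_0-y,y-\rho)f_2(x_0-y,y)$ is $1$-bounded and each $E_y(n):=f_1(x_0-y,y)D_y(x_0-y-n)$ is a dual function of order $s$ along $H$.

\smallskip
\textbf{Step 2: Replacing $b$ by a dual function.}
Stashing in \eqref{E: one-dim} replaces $b$ by the $1$-bounded function $F'(y):=\sum_n\nu(n)E_{y-n}(n)$. By (Q2), $2\nu$ is the difference of the distributions of two polynomials $R(z)=Q(az+z_0)+m'$ on $z\in[M/a]$, where $m'\in\{0,m\}$ and $z_0\in[a]$ satisfies $Q(z_0)+m'\equiv\rho\pmod a$. For one of them,
\begin{equation}\label{E: second stash}
\Bigl|\E_y\E_{z\in[M/a]}F'(y)E_{y-R(z)}(R(z))\Bigr|\geq\delta^{O(1)}.
\end{equation}
The leading coefficient of $R$ is $q_0$, and all coefficients of $R-\rho$ are divisible by $a$.

Write $E_y(n)=\E_{k\in H^s}\prod_{\omega\neq0}b_{y,\omega}(n+\omega\cdot k)$, and define $g_\omega(y,k):=b_{y,\omega}(\rho+\omega\cdot k)$ on $V:=X\times H^s$. For each $\omega$ choose a standard basis vector $\mathbf e_\omega$ with $\omega\cdot\mathbf e_\omega=1$. The average in \eqref{E: second stash} equals
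$$\E_{(y,k)\in V}\E_{z\in[M/a]}F'(y)\prod_{\omega\neq0}g_\omega\bigl(y-R(z),\,k+(R(z)-\rho)\mathbf e_\omega\bigr).$$
Apply Proposition \ref{P: parallel} with $\pi(y,k)=y$, $v=q_0$, all $c_j=-1$, and $M/a$ in place of $M$. With (B1), it gives $B(F';(H')^{s'})\geq\delta^{O(1)}$ for some $s'=O(1)$. So $\E F'D'\geq\delta^{O(1)}$ for a dual function $D'$ along $H'$. Expanding $F'$, we find a $y$ with
$$\sum_n\nu(n)E_y(n)D'(y+n)\geq\delta^{O(1)}.$$
The function $n\mapsto E_y(n)D'(y+n)$ is an average of dual functions of order $s+s'$ along $H'$. Choose the best of these and the best residue class $r$ modulo $q_0$, and identify $r+H'$ with $Y$.
\end{proof}

Tame nilsequences are defined in Appendix \ref{A: nil}. Call $(q,r,\ell,\psi)$ a \emph{witness} if $q/q_0$ is a tame positive integer, $r+q[\ell]\subseteq[3L]$, and $\psi$ is a tame nilsequence with
\begin{equation}\label{E: witness}
\Bigl|\sum_{n\in[\ell]}\mu_{q,r}(n)\psi(n)\Bigr|\geq1/\tame.
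\end{equation}
For any witness, $q$ is $w$-smooth and $q\leq a^{d+2}$. The \emph{step} of a witness is the step of $\psi$.

\begin{proposition}\label{P: witness}
If $|\sum_n\mu(n)\Lambda(n)|\geq\delta$, then there is a witness.
\end{proposition}

\begin{proof}
Take $r$ and $D$ from Proposition \ref{P: dual}, and write $D$ as in \eqref{E: dual}, with order $s\geq2$. We first note that
\begin{equation}\label{E: pointwise}
|D(n)|\leq\|b_\omega\|_{U^s(Y)}\quad\text{for all $n$ and $\omega$.}
\end{equation}
To see this, choose $j$ with $\omega_j=1$. Let $v_i:=\mathbf e_i$ if $\omega_i=1$, and $v_i:=\mathbf e_j-\mathbf e_i$ otherwise. Then $\omega\cdot v_i=1$ for all $i$, while every other $\omega'\in\{0,1\}^s$ is orthogonal to some $v_i$. Shift $k$ by $\sum_iu_iv_i$, with $u_i$ uniform in $Y$, and apply (B3).

As a function of one $b_\omega$, the sum $\sum_n\mu_{q_0,r}(n)D(n)$ has the form $\E b_\omega F$. Here $F$ is $1$-bounded, because $n+\omega\cdot k$ is uniform in $Y$ and $\sum_n|\mu_{q_0,r}(n)|\leq1$. If the sum is at least $1/\tame$ in absolute value, then stashing and \eqref{E: pointwise} give $\|F\|_{U^s(Y)}\geq\E F^2\geq1/\tame$. By Theorem \ref{T: inverse}, we can replace $b_\omega$ by a function that agrees on $[K]$ with a $1$-bounded tame nilsequence, keeping the sum at least $1/\tame$ in absolute value.

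Do this for each $\omega$ in turn, and then fix the best $k$. Cut $[K]$, which contains the support of $\mu_{q_0,r}$, at the points where some $n+\omega\cdot k$ wraps around modulo $K$. There are at most $2^s$ resulting intervals, and on each of them $\prod_\omega b_\omega(n+\omega\cdot k)$ agrees with a tame nilsequence. One of these intervals gives a witness with $q=q_0$.
\end{proof}

\section{Nilsequence application}\label{S: nil}

\begin{proposition}\label{P: descent}
There is no witness of step $0$. If there is a witness of step $s\geq1$, then there is one of step at most $s-1$.
\end{proposition}

Proposition \ref{P: comparison} follows at once. The witness from Proposition \ref{P: witness} has step $O(1)$, so we lower the step only $O(1)$ times, and all bounds remain tame.

\begin{proof}
Let $(q,r,\ell,\psi)$ be a witness. For $m'\in\{0,m\}$, let $z_{m'}\in[q]$ be the unique solution of $Q(z)+m'\equiv r\pmod q$, and put
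$$I_{m'}:=\{z\in[M]:r\leq Q(z)+m'<r+q\ell\},\qquad J_{m'}:=\{z\in\Z:qz+z_{m'}\in I_{m'}\},$$
$$R_{m'}(z):=\bigl(Q(qz+z_{m'})+m'-r\bigr)/q\in\Z[z].$$
Both sets are intervals by (Q1), and $J_{m'}\subseteq[M/q]$. The sum in \eqref{E: witness} equals
\begin{equation}\label{E: two sums}
\frac q{2M}\Bigl(\sum_{z\in J_0}\psi(R_0(z))-\sum_{z\in J_m}\psi(R_m(z))\Bigr).
\end{equation}

Suppose first that $\psi$ has step $0$, that is, $\psi$ is constant. If $z$ lies in exactly one of $I_0$ and $I_m$, then $Q(z)$ lies in one of two intervals of length $m\ll aM^{d-1}$. Since $Q(z+h)-Q(z)\geq ah^d$ for $z,h\geq0$, there are $O(M^{1-1/d})$ such $z$. Also $|J_{m'}|=|I_{m'}|/q+O(1)$. Hence \eqref{E: two sums} has size at most $\tame(M^{-1/d}+q/M)$, which contradicts \eqref{E: witness} for large $C$.

Now let $\psi(n)=F(g(n)\Gamma)$, where $G$ has step $s\geq1$ and a filtration of degree $k$. We use the facts (N1)--(N4) and the notion of flatness from Appendix \ref{A: nil}. By (N2), the bound $\sum_n|\mu_{q,r}(n)|\leq2$ and the pigeonhole principle, we may assume that $F$ has a vertical frequency $\xi$ of tame size.

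\smallskip
\textbf{Step 1: Finding horizontal characters.}
We claim that there are $p\geq0$ linearly independent horizontal characters $\eta=(\eta_1,\dots,\eta_p)$ of tame size such that $\xi$ vanishes on $G'_{(s)}$, where $G':=\ker\eta$, and
\begin{equation}\label{E: flat}
\eta(g(n))=I(n)+E(n),\qquad I\in\Z[n]^p,\qquad|E'|\leq\tame/\ell\ \text{ on }[0,\ell].
\end{equation}
Here $I$ and $E$ are polynomials of degree at most $k$, and $E'$ is the derivative of $E$.

If $\xi=0$, take $p=0$. Otherwise, by \eqref{E: two sums}, one of the pairs $(J,R)=(J_{m'},R_{m'})$ satisfies $|J|\geq M/(q\tame)$ and $|\E_{z\in J}\psi(R(z))|\geq1/\tame$. By (N1) we may apply Theorem \ref{T: Leng} to a translate of $g\circ R$; its first alternative is excluded when $C$ is large. We obtain characters $\eta_j$ with the required vanishing property, such that each $\eta_j\circ g\circ R$ is $\tame$-flat on the real interval spanned by $J$, and hence on $[0,M/q]$. Discarding some of them makes them independent without changing $G'$.

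The nonconstant coefficients of $R$ have size $a^{O(1)}$. They are coprime, because the leading one, $aq^{d-1}$, is $w$-smooth, while the linear one, $Q'(z_{m'})$, is $\pm1$ modulo $W$. For large $C$, Lemma \ref{L: fractions} shows that $\eta_j\circ g$ is $\tame$-flat on $R([0,M/q])$. This interval has length at least $L/q$, and both it and $[0,\ell]$ lie within $O(L/q)$ of the origin. This gives \eqref{E: flat}.

\smallskip
\textbf{Step 2: Factorizing on subprogressions.}
The values of $\eta$ on the Mal'cev generators of $\Gamma$ form an integer matrix of rank $p$ with tame entries. Let $q'$ be the absolute value of a nonzero $p\times p$ minor, or $1$ if $p=0$. Cramer's rule gives $\gamma_1,\dots,\gamma_p\in\Gamma$ with $\eta(\gamma_j)=q'\mathbf e_j$. Since $p\leq\dim G\leq\log(1/\delta)^{O(1)}$, both $q'$ and the coordinates of the $\gamma_j$ are tame.

Let $\eps>0$ be small. Partition $[\ell]$ into at most $q'\lceil1/\eps\rceil$ progressions $n_0+q'[\ell']$ of diameter at most $\eps\ell$. On each of them, \eqref{E: flat} gives
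$$\eta_j(g(n_0+q'n))-\eta_j(g(n_0))=q'\bigl(i_j(n)+e_j(n)\bigr),$$
where $i_j\in\Z[n]$ and $e_j\in\R[n]$ have degree at most $k$, and $|e_j(n)|\leq\tame\eps$ for $n\in[\ell']$. Write $g(n_0)=g_0\gamma_0$ as in (N3), and define $g'$ by
$$g(n_0+q'n)=g_0\cdot\prod_{j=1}^p\gamma_j^{e_j(n)}\cdot g'(n)\cdot\prod_{j=1}^p\gamma_j^{i_j(n)}\cdot\gamma_0.$$
(A similar factorization appears in \cite[Section 2]{LSS2}.) Applying $\eta$ shows that $g'$ takes values in $G'$. By (N1), it is a polynomial sequence for a filtration of degree $k^2$. The factors to the right of $g'(n)$ lie in $\Gamma$, so (N3) gives
\begin{equation}\label{E: approximation}
|\psi(n_0+q'n)-\psi'(n)|\leq\tame\eps\quad\text{for }n\in[\ell'],\qquad\text{where }\psi'(n):=F(g_0g'(n)\Gamma).
\end{equation}
The bound $\tame$ here does not depend on $\eps$. The group $G'_{(s)}$ is central in $G$ and $\xi$ vanishes on it, so $F(g_0\,\cdot)$ is invariant under it. By (N3) and (N4), $\psi'$ is a tame nilsequence of step at most $s-1$.

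\smallskip
\textbf{Step 3: Pigeonholing.}
Replacing $\psi$ by the appropriate $\psi'$ on every progression changes the sum in \eqref{E: witness} by at most $2\tame\eps$, by \eqref{E: approximation}. Choose $\eps$, with $1/\eps$ tame, so that this is at most half the size of the sum. The number of progressions is then tame, so for one of them $(qq',r+qn_0,\ell',\psi')$ is a witness.
\end{proof}

\section{Finishing the argument}\label{S: finish}

\begin{proof}[Proof of Theorem \ref{T: main}]
Suppose that $|A|\geq\alpha N^2$ with $0<\alpha\leq1/10$. Let $C_0$ and $K_0=\lceil\exp\exp(\alpha^{-C_0})\rceil$ be as in Lemma \ref{L: supersaturation}. Put $\delta:=c_P\alpha K_0^{-4}$ for a small constant $c_P>0$, and use the notation of Section \ref{S: W} for this $\delta$. Note that $L\geq M\geq1/\delta\geq K_0$.

Assume that $N\geq\beta^2WL$. Then $[N]^2$ is covered by at most $(2N/L)^2$ translates of $\beta^2W[L]^2$. Rescaling the one that meets $A$ most, we obtain $A'\subseteq[L]^2$ with $|A'|\geq\alpha L^2/4$. For $z\geq0$, the integer $\beta^2WQ(z)$ is a nonzero value of $P$, so $A'$ has no corner of side $Q(z)$.

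Take $f_0=f_1=f_2=1_{A'}$ on $X^2$. For $0\leq n\leq2L$ there is no wrap-around, so $9L^2\Lambda(n)$ counts the corners of side $n$ in $A'$. In particular $\Lambda(Q(z))=0$ for $z\in[M]$, and Proposition \ref{P: comparison} gives
$$\E_{z\in[M]}\Lambda(Q(z)+m)<2\delta\qquad(0\leq m\leq m_0).$$
Since $Q$ is increasing and convex on $[0,M]$, every integer in $[Q(0),L]$ has the form $Q(z)+m$ with $z\in[M]$ and $0\leq m\leq m_0$. Hence, by (Q1),
$$\sum_{n=1}^L\Lambda(n)\leq Q(0)+2\delta M(m_0+1)\ll\delta L.$$
By Lemma \ref{L: supersaturation}, the left-hand side is $\gg\alpha K_0^{-4}L$. This is a contradiction if $c_P$ is small enough.

Therefore $N<\beta^2WL\leq\exp(O_P(w))$, where we used $W\leq4^w$. Taking logarithms three times gives
$$\log\log\log N\ll_P\log\log(1/\delta)\ll_P\alpha^{-C_0}.$$
This proves the theorem with the absolute constant $c=1/C_0$.
\end{proof}

\appendix

\section{Nilsequence definitions and quoted results}\label{A: nil}

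We use the conventions of \cite[Section 2]{Leng}. Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$, a filtration $(G_i)$ of degree $k$, and an adapted Mal'cev basis. The basis defines coordinates, a right-invariant metric on $G$, and a metric on $G/\Gamma$. The \emph{complexity} is the largest height of its structure constants. A \emph{polynomial sequence} is a map $g(n)=\prod_{i=0}^kg_i^{\binom ni}$ with $g_i\in G_i$, and a \emph{nilsequence} is a function $F(g(n)\Gamma)$ with $F:G/\Gamma\to\mathbb C$ Lipschitz. It is \emph{tame} if $k=O(1)$, $\dim G\leq\log(1/\delta)^{O(1)}$, and the complexity, the supremum of $|F|$ and the Lipschitz constant of $F$ are tame.

Let $G=G_{(1)}\supseteq G_{(2)}\supseteq\cdots$ be the lower central series. The \emph{step} is the least $s\geq0$ for which $G_{(s+1)}$ is trivial. A \emph{horizontal character} is a continuous homomorphism $\eta:G\to\R$ with $\eta(\Gamma)\subseteq\Z$; its size is its largest absolute value on a Mal'cev generator. A continuous homomorphism $\xi:G_{(s)}\to\R$ with $\xi(G_{(s)}\cap\Gamma)\subseteq\Z$ is a \emph{vertical frequency} of $F$ if $F(hx)=e^{2\pi i\xi(h)}F(x)$ for $h\in G_{(s)}$; its size is the Lipschitz constant of $e^{2\pi i\xi}$.

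For the data of a tame nilsequence we use the following routine facts.
\begin{itemize}
\item[(N1)] The polynomial sequences for a filtration form a group. For $j\geq1$, the groups $G_{\lceil i/j\rceil}$ form a filtration of degree $jk$ with the same Mal'cev basis. For this filtration, $g\circ R$ and $n\mapsto x^{\phi(n)}$ are polynomial sequences whenever $x\in G$ and $R\in\Z[n]$, $\phi\in\R[n]$ have degree at most $j$. Translates of tame nilsequences are tame, and so are products of $O(1)$ of them.
\item[(N2)] If $1/\eps$ is tame, then $F$ is uniformly within $\eps$ of a sum of a tame number of functions, each with tame Lipschitz norm and a vertical frequency of tame size \cite[Lemma A.6]{Leng}.
\item[(N3)] Every element of $G$ is $g_0\gamma_0$, where $\gamma_0\in\Gamma$ and the coordinates of $g_0$ have size at most $1$. If $x\in G$ has tame coordinates, then left multiplication by $x$ on $G/\Gamma$ has tame Lipschitz constant, and for $|\theta|\leq1$ the element $x^\theta$ moves each point by at most $\tame|\theta|$ \cite[Appendix B]{Leng}.
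\item[(N4)] Let $G'$ be the common kernel of some horizontal characters of tame size. If $g$ takes values in $G'$ and $F$ is invariant under $G'_{(s)}$, then $F(g(n)\Gamma)$ is a tame nilsequence on the group $G'/G'_{(s)}$, which has step at most $s-1$. Indeed, Cramer's rule gives a rational basis of tame height for the Lie algebra of $G'$, and its iterated brackets span that of $G'_{(s)}$. One passes to the subgroup by \cite[Lemmas B.9 and B.12]{Leng} and to the central quotient by \cite[Lemma 3.10]{LSS}.
\end{itemize}

\begin{theorem}[{Leng--Sah--Sawhney \cite[Theorem 1.2]{LSS}}]\label{T: inverse}
Let $2\leq s=O(1)$. If $f$ is a $1$-bounded function on $\Z/K\Z$ with $\|f\|_{U^s(\Z/K\Z)}\geq1/\tame$, then $|\E_{n\in[K]}f(n)\psi(n)|\geq1/\tame$ for some $1$-bounded tame nilsequence $\psi$.
\end{theorem}

We have taken a real or imaginary part of $\psi$ and rescaled it. The hypothesis in \cite{LSS} concerns the norm $U^s[K]$, and $\|f\|_{U^s(\Z/K\Z)}\ll_s\|f\|_{U^s[K]}$. Indeed, lifting the vertices of each cube to $[K]$ writes $K^{s+1}\|f\|_{U^s(\Z/K\Z)}^{2^s}$ as a sum of $O_s(1)$ Gowers inner products on $\Z$ of translates of $f1_{[K]}$. The Gowers--Cauchy--Schwarz inequality bounds each of these.

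Say that $\phi\in\R[n]$ is \emph{$\kappa$-flat} on a real interval $J$ if $\phi=I+E$, where $I\in\Z[n]$, $\deg I\leq\deg\phi$, and $|E|\leq\kappa$ on $J$. If $\deg\phi=O(1)$, equivalence of norms on polynomials gives $|E'|\ll\kappa/|J|$ on $J$. It also gives $|E|\ll\lambda^{O(1)}\kappa$ on any interval of length $\lambda|J|$ containing $J$.

\begin{theorem}[{Leng \cite[main theorem, one variable]{Leng}}]\label{T: Leng}
Let $F(g(n)\Gamma)$ be a tame nilsequence of step $s\geq1$, where $F$ has a nonzero vertical frequency $\xi$ of tame size. Suppose that $|\E_{n\in[Z]}F(g(n)\Gamma)|\geq1/\tame$. Then either $Z\leq\tame$, or there are horizontal characters $\eta_1,\dots,\eta_p$ of tame size such that each $\eta_j\circ g$ is $\tame$-flat on $[0,Z]$ and $\xi$ vanishes on $G'_{(s)}$, where $G':=\bigcap_j\ker\eta_j$.
\end{theorem}

Leng states that $\eta_j(g(n))=\sum_i\alpha_i\binom ni$ with $\|\alpha_i\|_{\R/\Z}\leq\tame/Z^i$ for $i\geq1$; multiplying $\eta_j$ by $k!$ gives flatness. He states the vanishing of $\xi$ on the commutators $[[x_1,x_2],\dots,x_s]$ with $x_i\in G'$, and these generate $G'_{(s)}$. For $s=1$ the theorem is Weyl's inequality.

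\section{A fraction-comparison estimate}

Estimates of the following kind appear in \cite{PSS} and \cite[Appendix C]{KKL}.

\begin{lemma}\label{L: fractions}
Let $\kappa,U\geq2$. Let $R\in\Z[z]$ have degree $d$, and suppose that its nonconstant coefficients have greatest common divisor $1$ and size at most $U$. Let $\phi\in\R[n]$ have degree at most $k$, and let $Z\geq(\kappa U)^{C'}$ with $C'=C'(d,k)$ sufficiently large. If $\phi\circ R$ is $\kappa$-flat on $[0,Z]$, then $\phi$ is $\kappa$-flat on $R([0,Z])$.
\end{lemma}

\begin{proof}
Translating the argument of $\phi$ by an integer, we may assume that $R(0)=0$. Write $\phi\circ R=I+E$ as in the definition of flatness. The nonconstant coefficients of $E$ are $O(\kappa/Z)$.

Inside the polynomials of degree at most $dk$, the span of $1,R,\dots,R^k$ is cut out by integer linear forms with coefficients of size $U^{O(1)}$, by Cramer's rule. Each form vanishes on constants and on $\phi\circ R$. Its value at $I$ is therefore an integer of size at most $U^{O(1)}\kappa/Z<1$, hence zero. So $I=I_0\circ R$ for some $I_0\in\mathbb Q[n]$ with $\deg I_0\leq\deg\phi$.

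Let $h$ be the least common denominator of the coefficients of $I_0$. If a prime $p$ divided $h$, then $hI_0$ would be nonzero modulo $p$ while $(hI_0)\circ R=hI$ vanished modulo $p$. This is impossible, because $R$ is nonconstant modulo $p$. Thus $I_0\in\Z[n]$, and $(\phi-I_0)\circ R=E$ gives the result.
\end{proof}

\section{Supersaturation}

Shkredov \cite{Sh} proved that, for an absolute $c_0>0$ and all sufficiently large $K$, every subset of $[K]^2$ of density at least $(\log\log K)^{-c_0}$ contains a corner of positive side. We combine this with the averaging argument of Varnavides \cite{Var}.

\begin{lemma}\label{L: supersaturation}
There is an absolute constant $C_0$ such that the following holds. Let $0<\alpha\leq1/10$, put $K_0:=\lceil\exp\exp(\alpha^{-C_0})\rceil$, and let $L\geq K_0$. Every $A'\subseteq[L]^2$ with $|A'|\geq\alpha L^2/4$ contains $\gg\alpha K_0^{-4}L^3$ corners of positive side.
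\end{lemma}

\begin{proof}
Choose $C_0$ so that Shkredov's theorem applies to subsets of $[K_0]^2$ of density at least $\alpha/32$. Consider the grids $u+t[K_0]^2$ with $1\leq t\leq L/K_0$ and $u\in\{-L,\dots,L-1\}^2$. For each $t$, the mean density of $A'$ on these grids is $|A'|/(4L^2)\geq\alpha/16$. Hence $A'$ has density at least $\alpha/32$ on $\gg\alpha L^3/K_0$ grids, and each of these contains a corner of $A'$ of positive side. A given corner lies in at most $K_0^3$ grids, since its side and base point in grid coordinates determine $t$ and $u$.
\end{proof}

\end{document}
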